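# A ladder and a tree: a short proof that the coarse Menger conjecture is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen, Scott and Seymour constructed graphs of maximum degree three in which no three $S$–$T$ paths are pairwise at distance at least three, yet no two balls of radius $\ell$ meet all $S$–$T$ paths. We give a short proof of their theorem. Their graph is a ladder attached to a binary tree, and one extremal choice of a rung replaces their induction. The same idea gives a bounded-degree counterexample to the weak coarse Menger conjecture, a case they left open.

## 1. Introduction

An *$S$–$T$ path* is a path with one end in $S$ and the other in $T$. A single vertex of $S\cap T$ counts as such a path. "Disjoint" means vertex-disjoint.

The coarse Menger conjecture is due to Albrechtsen, Huynh, Jacobs, Knappe and Wollan [1] and, independently, Georgakopoulos and Papasoglu [4]. It asserts that for all $k,d$ there is an $\ell$ such that, for every graph and all vertex sets $S,T$, either there are $k$ $S$–$T$ paths pairwise at distance at least $d$, or at most $k-1$ balls of radius $\ell$ meet all $S$–$T$ paths. Both groups proved it for $k=2$. Nguyen, Scott and Seymour [6] disproved it for $k=3$.

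**Theorem 1** ([6]). *For every $\ell>0$ there are a graph $G$ of maximum degree three and sets $S,T\subseteq V(G)$ such that*

1. *no three $S$–$T$ paths are pairwise at distance at least three; and*
2. *there is no $X\subseteq V(G)$ with $|X|\le 2$ such that every $S$–$T$ path comes within distance $\ell$ of $X$.*

### Previous work

The difficulty lies in part 1. The only earlier proof I know is the original one [6, 2.2]. Later papers quote it [2] or use it as the basis of a further induction [7].

That proof establishes a stronger statement by induction on the height of a binary tree: two disjoint paths across the graph are close unless one of them is a particular path through the root. The induction step has two cases, according to whether the root is used. It applies the induction hypothesis to three smaller copies of the graph, and each application requires the two paths to restrict to paths across that copy.

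In [7] the same authors showed that no fixed number of balls suffices, disproving the *weak* coarse Menger conjecture. Those graphs have unbounded degree. They can be modified so that only one vertex has large degree, but the bounded-degree case is left open in [7, Section 3].

### What is new

Section 2 gives a simpler, self-contained proof of Theorem 1. The graph is that of [6], and so is the idea of forcing two paths through sibling vertices of the tree. There are two simplifications.

* We redraw the graph as a ladder whose two rails carry the leaves of the tree alternately. Part 2 then follows by looking at four explicit paths.
* For part 1, we take the rung met by both paths that is lowest with respect to the tree, and read off the two siblings from it. This needs no strengthened hypothesis, no smaller copies of the graph and no case analysis. Paths through the root never have to be analysed.

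Section 3 is not needed for Theorem 1. It applies the same extremal choice to a different graph and obtains the following result, which to my knowledge is new.

**Theorem 2.** *For all positive integers $\ell,t$ there are a graph of maximum degree at most five and vertex sets $S,T$ such that no three $S$–$T$ paths are pairwise at distance at least three, and no $t$ balls of radius $\ell$ meet all $S$–$T$ paths.*

This strengthens the main theorem of [7]. The number of paths cannot be lowered to two, by [1, 4]. Nor can the distance, since the weak conjecture holds for $d=2$ in graphs of bounded degree [3, 5].

No cited result is used in any proof below.

## 2. Proof of Theorem 1

### The graph

By rounding up, we may assume that $\ell$ is an integer. Let $B$ be the complete binary tree whose leaves are at distance $2\ell+1$ from its root $r$. Draw $r$ at the top, and call the leaves $u_1,\dots,u_n$ from left to right.

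Take a ladder with *rails* $a_0a_1\cdots a_n$ and $b_0b_1\cdots b_n$, in which *rung $j$* is the edge $a_jb_j$. Insert the leaf $u_j$ into the edge $a_{j-1}a_j$ if $j$ is odd, and into the edge $b_{j-1}b_j$ if $j$ is even:

```
a0---u1---a1--------a2---u3---a3--------a4-- ...
|         |         |         |         |
b0--------b1---u2---b2--------b3---u4---b4-- ...
```

Let $H$ be the union of this ladder and $B$, and put
$$S=\{r,a_0,b_0\},\qquad T=\{r,a_n,b_n\}.$$
Obtain $G$ from $H$ by replacing each edge not in $B$ by a path of length $5\ell$. Then $G$ has maximum degree three.

### No three paths are far apart

Three disjoint $S$–$T$ paths in $G$ give three in $H$, and two of these avoid $r$. The edges of $B$ are not subdivided in $G$, so part 1 follows from the next lemma.

**Lemma 3.** *If $P,Q$ are disjoint $S$–$T$ paths in $H-r$, then some vertex of $B$ has one child in $P$ and the other in $Q$.*

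*Proof.* For $0<j<n$, let $B_j$ be the path of $B$ from $u_j$ to $u_{j+1}$, and let $v_j$ be its highest vertex. Thus $v_1,\dots,v_{n-1}$ are exactly the non-leaf vertices of $B$.

Call rung $j$, where $0<j<n$, *shared* if both $P$ and $Q$ meet it. Rung $n/2$ is shared, because its ends separate $S$ from $T$ in $H-r$. **Choose a shared rung $j$ with $v_j$ as low as possible.** Its ends lie on different paths, so neither path uses the rung itself, and each goes straight past it along a rail. Hence one path contains $u_j$ and the other contains $u_{j+1}$.

Let $e$ be any edge of $B_j-v_j$, and let $v_i$ be its upper end. The leaves below $e$ are exactly those between rungs $i$ and $j$. Consider the subtree below $e$ together with the part of the ladder strictly between these two rungs. This region contains no vertex of $S\cup T$, and its only exits are $e$, rung $i$ and rung $j$.

Follow $P$ and $Q$ from rung $j$, setting off towards rung $i$. Neither can return to rung $j$, whose two ends are already taken. So each of them uses $e$ or reaches rung $i$. They do not both reach rung $i$, since $v_i$ is lower than $v_j$. Hence one of them uses $e$.

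Thus $P\cup Q$ contains both halves of $B_j-v_j$. These halves join $u_j$ and $u_{j+1}$ to the two children of $v_j$, which therefore lie on different paths. ∎

### Two balls do not suffice

Consider four $S$–$T$ paths of $G$: the single vertex $r$, the two rails, and the path
$$M=b_0\,b_1\,a_1\,a_2\,b_2\,b_3\,a_3\cdots$$
that winds through the ladder avoiding the leaves of $B$. Suppose that two balls of radius $\ell$ meet all four.

One ball contains $r$. It misses the ladder, which is at distance $2\ell+1$ from $r$. So the other ball meets both rails and contains a vertex $z$ of $M$.

Now $z$ is within $5\ell/2$ of an end $w$ of some rung, so $w$ is within $5\ell/2+2\ell<5\ell$ of both rails. But $w$ is at distance $5\ell$ from the opposite rail, since every edge of $H$ at $w$ was replaced by a path of that length. This contradiction proves part 2 and completes the proof of Theorem 1. ∎

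## 3. Any number of balls, with bounded degree

Let $h\ge1$. The vertices of the graph $W_h$ are the binary strings of length at most $h$. For each string $v$ of length $|v|<h$, add the following edges:

* the *tree edges* from $v$ to its children $v0$ and $v1$;
* the *links of $v$*, which join $v01^i$ to $v10^j$ for all $i,j\ge0$ with $i+j=h-|v|-1$.

Here exponents denote repetition. Put
$$S=\{0^i:0\le i\le h\},\qquad T=\{1^i:0\le i\le h\}.$$
The root $r$, which is the empty string, lies in both sets.

Call $v01^i$ the *tail* of the link above, and $v10^j$ its *head*. A string outside $T$ has a last $0$, so it is the tail of exactly one link. A string in $T$ is the tail of none. Likewise, a string outside $S$ is the head of exactly one link, and a string in $S$ is the head of none.

Hence $W_h$ has maximum degree at most five. Moreover, following links from tail to head, starting at the vertices of $S$, gives **$h+1$ disjoint $S$–$T$ paths**.

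**Lemma 4.** *If $P,Q$ are disjoint $S$–$T$ paths in $W_h-r$, then some vertex has one child in $P$ and the other in $Q$.*

*Proof.* Call a set of edges *odd* if each of $P$ and $Q$ contains an odd number of its members. The links of $r$ form an odd set, because they are the edges between the strings starting with $0$ and those starting with $1$.

**Choose a longest string $v$ whose links form an odd set.** Put $m=h-|v|-1$, and write these links as $e_i=x_iy_i$, where
$$x_i=v01^i,\qquad y_i=v10^{m-i}\qquad(0\le i\le m).$$
We claim that, for $1\le i\le m$:

* **(a)** if $\{e_i,\dots,e_m\}$ is odd, then $x_{i-1}x_i$ is an edge of $P\cup Q$;
* **(b)** if $\{e_0,\dots,e_{i-1}\}$ is odd, then $y_{i-1}y_i$ is an edge of $P\cup Q$.

To prove (a), let $D$ be the set of strings starting with $x_i$. The edges with exactly one end in $D$ are

* the tree edge $x_{i-1}x_i$;
* the links with tail of the form $x_i1^p$, which are $e_i,\dots,e_m$;
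* the links with head of the form $x_i0^p$, which are the links of $x_{i-1}$.

Since $x_i$ contains both digits, $D$ is disjoint from $S\cup T$. So each of $P,Q$ uses an even number of these edges. If (a) failed, the links of $x_{i-1}$ would therefore form an odd set, contrary to the choice of $v$. The proof of (b) is the same with $0$ and $1$ exchanged.

The number of links of $v$ in $P\cup Q$ is positive and even. List them in order of index as $f_1,\dots,f_{2k}$. By (a), $P\cup Q$ contains the tree path from $x_0=v0$ to the tail of $f_1$. By (b), it contains the tree path from the head of $f_{2k}$ to $y_m=v1$. So it suffices to show that $f_1$ and $f_{2k}$ lie on different paths.

Let $1\le s<k$. The numbers of edges that $P$ and $Q$ have in $\{f_1,\dots,f_{2s}\}$ have the same parity. Hence either this set or $\{f_{2s+1},\dots,f_{2k}\}$ is odd. By (b) or (a) respectively, $f_{2s}$ is joined to $f_{2s+1}$ within $P\cup Q$, so these two links lie on the same path.

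Each path therefore contains an even number of $f_2,\dots,f_{2k-1}$. As each contains an odd number of the links of $v$, each contains exactly one of $f_1$ and $f_{2k}$. ∎

*Proof of Theorem 2.* Take $W_h$ with $h=t\cdot6^\ell$. Of any three disjoint $S$–$T$ paths, two avoid $r$, and by Lemma 4 these are at distance at most two. A ball of radius $\ell$ has at most $6^\ell$ vertices, so any $t$ such balls miss one of the $h+1$ disjoint $S$–$T$ paths. ∎

**Corollary 5.** *The weak coarse Menger conjecture fails for graphs of maximum degree three, with $k=3$ and $d=9$.*

*Proof.* Replace each vertex of $W_h$ by a three-vertex path. Attach at most two of its former edges to each end of this path, and at most one to the middle. Let the middle vertex inherit membership of $S$ and $T$. The new graph has maximum degree at most three and still has $h+1$ disjoint $S$–$T$ paths. So for $h=t\cdot 6^\ell$, no $t$ balls of radius $\ell$ meet all $S$–$T$ paths.

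Three $S$–$T$ paths pairwise at distance at least nine would project to disjoint $S$–$T$ walks in $W_h$. Two of these walks would be joined by a path of length at most two. That path lifts to one of length at most $2+3\cdot2=8$ between two of the original paths, a contradiction. ∎
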